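# Suppressed breakup cannot make dibaryons the dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hypothetical $uuddss$ dibaryon $S$ leaves a negligible relic if it stays in chemical equilibrium after the QCD crossover. It has survived as a dark-matter candidate because the crossover might place most of the baryon number in $S$'s, where a tiny breakup cross section would preserve it. We exclude this possibility, treating the $S$'s as a dilute gas whose energy in the crossover is an arbitrary function of momentum and temperature. The lattice equation of state allows such a gas at most 11% of the baryon number in equilibrium, whereas 83% is needed. We then prove a bound on the relic density that holds for all dibaryon–baryon conversion rates. For masses of 1860–2055 MeV and lepton asymmetries comparable to the baryon asymmetry, $\Omega_S/\Omega_{\rm DM}\lesssim0.04+2\times10^{-23}\,{\rm cm^3\,s^{-1}}/\langle\sigma v\rangle$, where $\langle\sigma v\rangle$ refers to $S\bar S$ annihilation. The condition on the leptons cannot be dropped: flavor asymmetries of order $10^{-5}$ can supply the full abundance.

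## I. Introduction

Dark matter outweighs ordinary matter by a factor of 5.4 [1]. Farrar has proposed that the dark matter is a stable dibaryon $S$, and that this ratio reflects the efficient entrainment of strange quarks into $S$'s during the QCD transition [2–4]. The observed yields (number per unit entropy) are $Y_b=8.7\times10^{-11}$ and $Y_{\rm DM}=0.437\,{\rm eV}/m_S$. The $S$'s must therefore take a share $2Y_{\rm DM}/(Y_b+2Y_{\rm DM})\geq0.83$ of the baryon number.

Kolb and Turner [5] showed that reactions such as $\Lambda\Lambda\leftrightarrow S\pi\pi$ instead leave about $10^{-11}$ dibaryons per nucleon or fewer, for cross sections between a picobarn and a barn (see also Ref. [6]). They noted an exception: copious production in the transition, followed by conversion rates suppressed by 20 orders of magnitude. Farrar and Wang argue that the required suppression can arise naturally [7].

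Moore and Slatyer [8] extended the calculation to suppressed cross sections and included antidibaryons. For a gas of hadrons with vacuum masses, they found an equilibrium $S$ share of at most about $2\times10^{-3}$. They concluded that $S$ dark matter needs one of two things. The first is a $10^{-19}$ suppression of its interactions with baryons, together with a very high net yield from the transition. The second is a suppression of $\bar S$–nucleon annihilation by 24 or more orders of magnitude. The yield of the transition, where a vacuum-mass hadron gas cannot be trusted, was left undetermined, and recent work still lists it as a possible source [9].

Here we bound that yield, and the relic abundance, without a model of hadronization. Our assumptions are the following.

1. The mass satisfies $1860\leq m_S\leq2055$ MeV, which covers the range in which the $S$ can be stable or long-lived [5,7].

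2. The universe is in equilibrium at $T_0=240$ MeV. Afterwards, everything other than $S$ and $\bar S$ (the "bath") stays in thermal and chemical equilibrium, as expected for a crossover lasting microseconds. Entropy and the total baryon yield $Y$ are conserved. The lepton flavor yields obey $|L_\alpha|\leq L_{\max}\leq10^{-4}$.

3. As in Refs. [5,8], the $S$'s form a dilute Boltzmann gas at the bath temperature. Above 135 MeV their energy $E(p,T)$ is arbitrary. Between 50 and 135 MeV the medium may lower their mass by up to 500 MeV, and below 50 MeV they have their vacuum mass. We neglect any dependence of $E$ on the chemical potentials, and examine this approximation in Sec. II.

4. The rates for conversion between dibaryons and baryons are arbitrary down to 2 MeV. No $S$'s are produced later, when hyperons are absent and $NN\to S$ is doubly weak.

The argument has two steps. In Sec. II we use lattice QCD to limit the equilibrium share of the $S$'s at every temperature. In Sec. III we show that no history of conversion rates can exceed this limit by much. The main result is Eq. (17).

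## II. Baryon statistical equilibrium

Let $\xi=\mu_B/T$ and $q=\mu_Q/T$. Weak interactions set the strangeness chemical potential of the bath to zero. The yields of $S$ and $\bar S$ in equilibrium with the bath are then

$$
y_\pm^{\rm EQ}=y_0e^{\pm2\xi},\qquad y_0=\frac{n_0}{s},\qquad n_0(T)=\int\frac{d^3p}{(2\pi)^3}\,e^{-E(p,T)/T}, \tag{1}
$$

where $s$ is the entropy density. All medium effects are contained in the unknown function $n_0(T)$.

At $q=0$ the total baryon density in equilibrium is

$$
n_B(T,\xi)=n_{\rm bath}(T,\xi)+4n_0\sinh2\xi . \tag{2}
$$

Let $\chi_{BB}$, $\chi_{BQ}$ and $\chi_{QQ}$ be the derivatives of the QCD baryon and charge densities with respect to $\xi$ and $q$ at $\xi=q=0$. For a small asymmetry, the $S$'s carry a share $f=8n_0/\chi_{BB}$ of the baryon number.

We need no model of the bath. The logarithm of its partition function is convex in $\xi$, because its second derivative is a variance. It is even in $\xi$ by charge conjugation. Hence $n_{\rm bath}\geq0$ for $\xi>0$, and Eq. (2) gives

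$$
f(T)\leq\frac{2}{\sinh2\xi}\,\frac{n_B(T,\xi)}{\chi_{BB}(T)}\qquad(\xi>0). \tag{3}
$$

The left side describes the nearly symmetric early universe. The right side can be evaluated at a much larger chemical potential, where a $B=2$ gas would be conspicuous. The idea of identifying the carriers of baryon number from lattice thermodynamics goes back to Ref. [10].

The lattice partition function sums over all states of QCD, however slowly they are produced in real time. A small overlap with two-baryon states could hide the $S$ from lattice spectroscopy, but it does not remove the $S$ from Eq. (2).

We choose $\xi=3$ and write $R=n_B(T,3)/\chi_{BB}(T)$. A hadron resonance gas has $R=\sinh3=10.0$, and free massless quarks have $R=3.3$.

Borsányi et al. [11] obtained $n_B$ for $\xi\leq3.5$ by continuation from simulations at imaginary $\xi$ and $135\leq T\leq245$ MeV. Their result has the form $n_B/T^3=\xi\,\hat\chi(T')$, where $\hat\chi=\chi_{BB}/T^3$ and $T'=T(1+\kappa_2\xi^2+\kappa_4\xi^4)$. They find $\kappa_4$ consistent with zero and $\kappa_2$ nearly constant, with $\kappa_2=0.0205$ giving a good description of the data. Table I uses this value, with $\hat\chi$ interpolated linearly from Ref. [12] up to 175 MeV and from Ref. [13] above.

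**Table I.** The limit (3) at $\xi=3$.

| $T$ (MeV) | $\hat\chi(T)$ | $\hat\chi(T')$ | $R$ | limit on $f$ |
|---|---|---|---|---|
| 135 | 0.042 | 0.129 | 9.2 | 0.091 |
| 145 | 0.069 | 0.172 | 7.5 | 0.074 |
| 155 | 0.109 | 0.203 | 5.6 | 0.056 |
| 175 | 0.181 | 0.244 | 4.0 | 0.040 |
| 200 | 0.235 | 0.271 | 3.5 | 0.034 |
| 240 | 0.273 | 0.288 | 3.2 | 0.031 |

To allow for uncertainties we adopt $R\leq11$. Below 150 MeV the lattice density agrees well with the hadron gas [11]. Above 155 MeV, $R\leq11$ would hold even if $n_B$ reached its free-quark value of $1.10\,T^3$.

Below 135 MeV we can do without the lattice. Keeping only the nucleons in $\chi_{BB}$ gives $f\leq(m_*/m_N)^{3/2}e^{-(m_*-m_N)/T}<0.08$ for an in-medium mass $m_*\geq1360$ MeV. Together with Eq. (3) and $\sinh6=201.7$, this yields

$$
f(T)\leq0.11\qquad\text{for }50\ {\rm MeV}\leq T\leq T_0 . \tag{4}
$$

Three points are worth noting.

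1. A share of 0.83 would require $R\geq83$, more than seven times the lattice limit.

2. A long extrapolation in $\xi$ is not essential. At $\xi=1$ the lattice density is at or below the hadron-gas value $\chi_{BB}\sinh1$, which already gives $f\leq1/\cosh1=0.65$.

3. A density-dependent repulsion could screen the baryon charge of the $S$, so that its net density is $2n_0\sinh k\xi$ with $k<2$. If the remaining baryon density is non-negative, the same argument gives $f\leq kR/\sinh3k$. This stays below 0.83 for all $k\geq1.15$.

We next find the chemical potentials of the cosmic bath, allowing the net yield $\Delta=y_+-y_-$ to be out of equilibrium. For $T\geq50$ MeV linear response applies.

Let $\chi_\alpha$ be the susceptibility of the charged lepton of flavor $\alpha$, let $\chi_\nu=T^3/6$, and put $w_\alpha=\chi_\alpha/(\chi_\alpha+\chi_\nu)$. Eliminating the lepton chemical potential shows that the net density of that charged lepton is $w_\alpha(L_\alpha s-\chi_\nu q)$. Baryon conservation and charge neutrality become

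$$
(Y-2\Delta)s=(\chi_{BB}-8n_0)\xi+\chi_{BQ}\,q,\qquad \ell s=\chi_{BQ}\,\xi+\tilde\chi\,q , \tag{5}
$$

with $\ell=\sum_\alpha w_\alpha L_\alpha$ and $\tilde\chi=\chi_{QQ}+\chi_\nu\sum_\alpha w_\alpha$. Define $r=\chi_{BQ}/\tilde\chi$ and $\rho^2=r\chi_{BQ}/\chi_{BB}$. Eliminating $q$ gives

$$
8y_0\,\xi=\phi(T)\,(Y-2\Delta-r\ell),\qquad \phi(T)=\frac{f}{1-\rho^2-f}. \tag{6}
$$

The tables of Ref. [12] give $0<r\leq0.042$ and $\rho^2<0.01$ between 135 and 175 MeV, and both quantities decrease on either side of the crossover. We adopt $r\leq0.05$ and $\rho^2\leq0.02$. The $\tau$ lepton is heavy, so $\sum_\alpha w_\alpha<1.4$. Therefore

$$
\phi\equiv\max_T\phi(T)\leq0.13,\qquad |r\ell|\leq\epsilon(T)\equiv1.4\,rL_{\max},\qquad \epsilon\equiv\max_T\epsilon(T)\leq0.07L_{\max}. \tag{7}
$$

## III. Freeze out

A reaction that turns an $S$ into bath particles has an inverse that is fixed by detailed balance. This is true whether the bath consists of hadrons, quarks, or something in between. Including $S\bar S$ annihilation, the yields obey

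$$
\dot y_\pm=-\Gamma_\pm\,(y_\pm-y_\pm^{\rm EQ})-A\,(y_+y_--y_0^2),\qquad A=s\langle\sigma v\rangle . \tag{8}
$$

We assume only that $\Gamma_+(t)$ and $\Gamma_-(t)$ are non-negative and piecewise continuous. They include breakup, annihilation on antibaryons or baryons, and formation from quarks. Reactions such as $SS\leftrightarrow$ bath fit the same form, with $\Gamma_\pm$ depending on the yields. Entrainment followed by decoupling is one choice of $n_0(T)$ and $\Gamma_\pm(t)$.

The net yield does not simply relax toward its equilibrium value. If $\Gamma_+\neq\Gamma_-$, an excess of pairs can feed $\Delta$, for example when frozen-out $\bar S$'s annihilate on nucleons. We control this effect with a maximum principle.

Suppose that $|\xi|\leq\bar\xi(t)$ for some smooth function $\bar\xi$, and put $a_\pm=y_0e^{\pm2\bar\xi}$. Then $a_+a_-=y_0^2$, and both equilibrium yields lie between $a_-$ and $a_+$. Let $\lambda$ be a number such that $|\dot a_\pm/a_\pm|\leq\lambda H$ for $T\geq50$ MeV, where $H$ is the expansion rate. Taking maxima over this temperature range, define

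$$
\delta_A=\max\frac{\lambda H}{A},\qquad D=\max(a_+-a_-)+\delta_A . \tag{9}
$$

We claim that for $T\geq50$ MeV

$$
V\equiv\max(y_+,a_+)-\min(y_-,a_-)\leq D, \tag{10}
$$

and likewise with $y_+$ and $y_-$ exchanged.

Initially $V=a_+-a_-\leq D$. At any time $V$ is the largest of the four functions $a_+-a_-$, $y_+-y_-$, $y_+-a_-$ and $a_+-y_-$. It suffices to show that whenever $V>D$, each function attaining the maximum has a non-positive derivative. The first cannot attain it, which leaves three cases.

1. If $V=y_+-y_-$, then $y_+\geq a_+$ and $y_-\leq a_-$. The annihilation terms cancel, and
$$\dot y_+-\dot y_-=-\Gamma_+(y_+-y_+^{\rm EQ})+\Gamma_-(y_--y_-^{\rm EQ})\leq0 .$$

2. If $V=y_+-a_-$, then $y_-\geq a_-$ and $y_+-a_+>\lambda H/A$. Thus $y_+y_--y_0^2\geq a_-(y_+-a_+)$, and
$$\dot y_+-\dot a_-\leq-Aa_-(y_+-a_+)+\lambda Ha_-\leq0 .$$

3. If $V=a_+-y_-$, then $y_+\leq a_+$ and $a_--y_->\lambda H/A$. Thus $y_0^2-y_+y_-\geq a_+(a_--y_-)$, and
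$$\dot a_+-\dot y_-\leq\lambda Ha_+-Aa_+(a_--y_-)\leq0 .$$

This proves Eq. (10). The sizes of $\Gamma_\pm$ never entered.

The smaller yield, $z=\min(y_+,y_-)$, obeys a stronger bound. If $z-a_+>\delta_A$, then $\dot z\leq-Aa_+(z-a_+)\leq-\lambda Ha_+\leq\dot a_+$, so $z-a_+$ cannot grow. Altogether, for $T\geq50$ MeV,

$$
|\Delta|\leq D,\qquad |y_\pm-y_\pm^{\rm EQ}|\leq D,\qquad y_\pm\leq D+a_-,\qquad z\leq\delta_A+a_+ . \tag{11}
$$

Below 50 MeV we need no lower limit on $A$. Suppose that $a_-$ decreases with time there and that $a_++a_-<\eta$ for a constant $\eta$. Consider $W=V+a_-$, which is at least $y_+$.

If $W>\eta$, only two forms can attain the maximum. One is $W=y_+-y_-+a_-$, which cannot increase, by case 1 and $\dot a_-\leq0$. The other is $W=y_+$ with $y_+\geq a_+$ and $y_-\geq a_-$, for which both terms of Eq. (8) are non-positive. Similarly, $z$ cannot increase while $z>a_+$. With $t_2$ the time at which $T=50$ MeV, it follows that

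$$
y_\pm(t)<y_\pm(t_2)+\eta,\qquad z(t)\leq\max\{z(t_2),\eta\}\qquad(t\geq t_2). \tag{12}
$$

It remains to choose $\bar\xi$, which depends on how much baryon number has left the bath. Set $\eta=10^{-15}$ and $\delta=\delta_A+2\eta$, and define $M$ and $M_0$ by

$$
M=\phi\,(|Y|+M+\epsilon)+2\delta,\qquad M_0=\frac{\phi\,(Y_b+\epsilon)+2\delta}{1-2\phi}. \tag{13}
$$

We will show that $y_++y_-\leq M_0/2+\delta$ today. The $S$'s cannot exceed the dark matter, so we may assume that $M_0<2Y_{\rm DM}$ and $|Y|\leq Y_b+2Y_{\rm DM}$. Then

$$(1-\phi)M\leq(1-2\phi)M_0+2\phi Y_{\rm DM}<2(1-\phi)Y_{\rm DM},$$

and hence $|Y|+M<Y_0\equiv1.1\times10^{-9}$.

By Eq. (6), $2|\Delta|<M$ in the initial equilibrium state. Consider an interval, starting at $T_0$, on which $2|\Delta|\leq M$.

Above 50 MeV, Eq. (6) allows us to choose

$$8y_0\bar\xi=\phi(T)\,[\,|Y|+M+\epsilon(T)\,].$$

This gives $\bar\xi<0.04$, with the largest values at the lowest temperatures, where $\phi(T)$ is negligible. We may thus use $a_+-a_-=4y_0\bar\xi$, so that $D\leq M/2-2\eta$. At 50 MeV, $y_0<2.4\times10^{-16}$ and both $a_\pm$ are below $\eta$.

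Between 2 and 50 MeV we have $4.6T^3<s<7T^3$, and charge neutrality gives $|q|<0.01$. A baryon of charge $Q_i$, with $|Q_i|\leq2$, contributes a positive multiple of $\sinh(\xi+Q_iq)$ to the baryon density. Keeping only the nucleons, we can choose $\bar\xi=0.02+\xi_1$, where

$$
\sinh\xi_1=\frac{7Y_0T^3}{8(m_NT/2\pi)^{3/2}e^{-m_N/T}},\qquad m_N=939.6\ {\rm MeV}. \tag{14}
$$

As the universe cools, $\bar\xi$ grows and $y_0$ falls, so $a_-$ decreases. Moreover, $a_++a_-\leq e^{0.04}(2y_0+4y_0\sinh^2\xi_1)$, and

$$
4y_0\sinh^2\xi_1\leq0.7\,Y_0^2\left(\frac{2\pi m_ST}{m_N^2}\right)^{3/2}e^{(2m_N-m_S)/T}<50\,Y_0^2 . \tag{15}
$$

The middle expression is largest at $T=2$ MeV and $m_S=1860$ MeV. Thus $a_++a_-<\eta$, and Eq. (12) applies.

Equations (11) and (12) now give the strict inequality $2|\Delta|<M$ throughout the interval. By continuity the interval extends to 2 MeV, where $y_\pm\leq M/2$ and $z\leq\delta$. Neither yield grows afterwards, so $|Y|\leq Y_b+M$. Inserting this in Eq. (13) gives $M\leq M_0$. The relic yield therefore satisfies

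$$
y_++y_-\leq\frac{\phi\,(Y_b+\epsilon)}{2(1-2\phi)}+\frac{2(1-\phi)}{1-2\phi}\,\delta . \tag{16}
$$

For $T\geq50$ MeV, $H/s\leq2\times10^{-35}\,{\rm cm^3\,s^{-1}}$. Using Eq. (7) and $Y_{\rm DM}\geq2.125\times10^{-10}$, we obtain

$$
\boxed{\;\frac{\Omega_S+\Omega_{\bar S}}{\Omega_{\rm DM}}\leq0.036+\frac{L_{\max}}{3\times10^{-8}}+\frac{\lambda}{100}\,\frac{2.3\times10^{-23}\,{\rm cm^3\,s^{-1}}}{\langle\sigma v\rangle}\;} \tag{17}
$$

Here $\langle\sigma v\rangle$ is the smallest value of the $S\bar S$ annihilation coefficient between 50 MeV and $T_0$.

Lepton asymmetries comparable to $Y_b$, as left by standard baryogenesis, contribute about 0.003. The vacuum mass gives $\lambda\simeq40$, and we take $\lambda=100$ to leave room for medium effects. For a hadronic annihilation cross section, $20\ {\rm mb}\times c=6\times10^{-16}\,{\rm cm^3\,s^{-1}}$, the last term is below 0.004 even for $\lambda=10^7$. The result then holds even if the $S$ population appears within a tiny fraction of a Hubble time.

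If the $S$ keeps its vacuum mass and is in equilibrium at 155 MeV, we can start the argument there. Then $\phi\leq1.4\times10^{-3}$, and the first term of Eq. (17) drops to $3\times10^{-4}$.

The net yield of the crossover can be bounded even when annihilation is much weaker. Charge conjugation makes $\Gamma_+$ and $\Gamma_-$ equal at zero chemical potential, and for $L_{\max}\leq|Y|$ we have $\bar\xi\lesssim2\times10^{-7}$ above 135 MeV. We therefore assume $|\Gamma_--\Gamma_+|\leq\gamma\Gamma_+$ in this range, with the generous value $\gamma=10^{-5}$. Equation (8) gives

$$
\dot\Delta=-\Gamma_+\left(\Delta-y_+^{\rm EQ}+y_-^{\rm EQ}\right)+(\Gamma_--\Gamma_+)\,(y_--y_-^{\rm EQ}). \tag{18}
$$

By Eq. (11), the last term is at most $\gamma\Gamma_+D$ in magnitude, so $|\Delta|\leq\max(a_+-a_-)+\gamma D$. Repeating the continuity argument, with all maxima taken above 135 MeV, gives

$$
2|\Delta|\leq\frac{(1+\gamma)\,\phi\,(|Y|+\epsilon)+2\gamma\delta_A}{1-(1+\gamma)\phi}. \tag{19}
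$$

In this range $H/s\lesssim6\times10^{-36}\,{\rm cm^3\,s^{-1}}$. Take $\lambda=100$ and $|Y|=Y_b+2Y_{\rm DM}$, the value needed for asymmetric $S$ dark matter. The $S$'s then leave the crossover with less than 17% of the baryon number whenever $\langle\sigma v\rangle\geq10^{-26}\,{\rm cm^3\,s^{-1}}$. This covers every cross section able to remove a thermal population of antidibaryons, which requires about $10^{-25}\,{\rm cm^3\,s^{-1}}$ or more.

## IV. Conclusions

The QCD crossover cannot put most of the baryon number into a dilute gas of dibaryons, because such a gas would be visible in the lattice equation of state. With ordinary lepton asymmetries and efficient $S\bar S$ annihilation, dibaryons make up at most about 4% of the dark matter, whatever their conversion rates and their mass in the crossover.

Where the limit of Ref. [5] applies, it is numerically far stronger than ours. Equation (17) covers the case that it left open. Equation (19) excludes the high net yield required by the first option of Ref. [8], and with it the proposed explanation of the dark-to-ordinary matter ratio [3,4].

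Within our assumptions, Eq. (17) leaves two ways out, one for each of its last two terms.

The first is to suppress $S\bar S$ annihilation by more than seven orders of magnitude relative to a hadronic cross section. We have not excluded this. The relic would leave the crossover with too small an asymmetry to account for the dark matter, and surviving antidibaryons face the Super-Kamiokande limits of Ref. [8].

The second is a large lepton asymmetry. It is known that such an asymmetry induces a baryon chemical potential through charge neutrality [14], and Eq. (6) shows that dibaryons inherit it. Suppose annihilation is efficient and conversion stops abruptly at $T_*$. The bath then keeps the baryon yield $Y_b$, and

$$
2\Delta=\phi(T_*)\,(Y_b-r\ell). \tag{20}
$$

This attains Eq. (16) up to the factor $1-2\phi$ and the estimate of $r\ell$ in Eq. (7).

For $T_*=155$ MeV and a vacuum mass of 1860 MeV, the values in Ref. [12] give $\phi=1.4\times10^{-3}$ and $r=0.038$. Equation (16), started at 155 MeV, then shows that $S$ dark matter requires $L_{\max}\gtrsim6\times10^{-6}$. Equation (20) shows that $L_e=L_\mu\simeq-7\times10^{-6}$ is enough. This is about three orders of magnitude below the observational limit on the total lepton asymmetry [15], and that total can be canceled by $L_\tau$ with almost no change in $\ell$. The scenario still needs strongly suppressed conversion, and the dark-matter density becomes a free parameter set by $\ell$.

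Our analysis does not apply to cosmologies that never reach the crossover temperature, where the $S$'s could be produced nonthermally [16]. Nor does Eq. (17) apply if the $S$ energy depends strongly on the baryon density, although point 3 of Sec. II shows that the medium would have to screen more than 40% of its baryon charge for the equilibrium share to reach the required value.
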